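\documentclass{llncs}
\usepackage{amsmath,amssymb,times}

\newcommand{\X}{\oplus}
\newcommand{\UP}{\textsf{UP}}
\newcommand{\EC}{\textsf{EC}}
\newcommand{\Subst}{\textsf{Subst}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\vars}{\operatorname{vars}}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\begin{document}

\title{Simulating Equivalence Reasoning with One Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Equivalence reasoning on parity constraints is stronger than unit
propagation, but Laitinen, Junttila, and Niemel\"a showed that polynomially
many redundant constraints close the gap. This paper gives a simpler proof of
their theorem, covering both their basic translation and their optimized one
under any elimination order. Instead of following derivations around cycles,
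the proof reads one substitution off the fixpoint of unit propagation and
observes that every inference respects it. Short proofs are also given for the
exponential lower bound without extra variables and for the two structural
tests for complete propagation, one of which is generalized.
\end{abstract}

\section{Introduction}

Clause learning SAT solvers are built around unit propagation, which misses
many consequences of parity (xor) constraints. Solvers have therefore been
equipped with equivalence reasoning~\cite{Li,LJN10,LJN11} and with Gaussian
elimination~\cite{Soos}. An alternative is to leave the solver alone and add
redundant constraints to the instance. Laitinen, Junttila, and
Niemel\"a~\cite{LJN12} proved that polynomially many such constraints let unit
propagation simulate equivalence reasoning. They later extended the approach
to stronger systems~\cite{LJN13}, although Gaussian elimination has no
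polynomial simulation of this kind in general~\cite{GK13}.

The goal of this paper is a simpler proof of the simulation theorem
\cite[Theorems 4 and 5]{LJN12}. The original proof characterizes an inference
rule by cycles of constraints, shows that the optimized translation shortens
every cycle, propagates around a cycle by an induction with two cases, and
then simulates a derivation rule by rule. Our proof needs no cycles and treats
all rules alike. We run unit propagation to its fixpoint and, in one backward
pass over the variables, build a substitution that makes each original
constraint either trivially true or leaves it with three variables.
Equivalence reasoning only ever adds constraints with at most two variables to
another constraint, so it cannot derive a literal that this substitution does
not already satisfy. We then give short, independent proofs of the lower bound
and the two completeness tests of~\cite{LJN12}.

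The closest earlier work besides~\cite{LJN12} is that of Bryant and
Velev~\cite{BV}. Their dense and sparse encodings of transitivity are the
counterparts, for equality, of the two translations, and they justify them by
splitting cycles along chords. Bliek and Sam-Haroud~\cite{BS} show that
triangles suffice for path consistency on chordal graphs. Building a solution
against the elimination order is the idea of directional consistency, due to
Dechter and Pearl~\cite{DP}, and replacing variables by class representatives
is standard in equivalence reasoning. Our contribution is to use such a
symbolic solution as a bound on all derivations at once. All proofs are
collected in the appendix.

\section{Preliminaries}

We compute in the field $\{0,1\}$ and write $\X$ for addition. An
\emph{xor-clause}, or just \emph{clause}, is an equation
$x_1\X\dots\X x_k\equiv p$ in which repeated variables cancel. It is
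\emph{unary}, \emph{binary}, or \emph{ternary} if it has one, two, or three
variables, and \emph{short} if it has at most two. Unary clauses are called
\emph{literals}. We write $\top$ for $0\equiv0$, $\bot$ for $0\equiv1$, and
$C+D$ for the sum of two equations. A \emph{term} is an expression $x\X c$
with $x$ a variable and $c$ a constant.

A conjunction $\phi$ of clauses is in \emph{3-xor normal form} if all its
clauses are ternary and no two have two variables in common. Throughout, $A$
is a conjunction of literals over $\vars(\phi)$, the \emph{assumptions}.

\subsection{The deduction systems}

Unit propagation, \UP{}, derives $C+D$ from a clause $C$ and a unary clause
$D$ that shares a variable with $C$. Equivalence reasoning comes in two forms.
The system \Subst{}~\cite{LJN10} also allows $D$ to be binary. The system
\EC{}~\cite{LJN11} works on clauses with at most three variables and extends
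\UP{} by two rules. Both have among their premises a \emph{chain}
\[
 x_1\X x_2\equiv c_1,\quad\dots,\quad x_{n-1}\X x_n\equiv c_{n-1}.
\]
Let $c=c_1\X\dots\X c_{n-1}$. From the chain and $x_1\X x_n\X y\equiv p$ one
derives $y\equiv p\X c$. From the chain and $x_1\X x_n\equiv c\X1$ one derives
$\bot$. The main proof needs only one property of \Subst{} and \EC{}:
\begin{quote}
(S) Each conclusion is the sum of its premises, and all premises except at
most one are short.
\end{quote}

\section{Simulating Equivalence Reasoning}

We first recall what the added clauses must achieve.

\begin{definition}
A conjunction $\psi$ of clauses is an \emph{\EC{}-simulation formula} for
$\phi$ if
\begin{enumerate}
\item[(i)] the models of $\phi\land\psi$, restricted to $\vars(\phi)$, are
precisely the models of $\phi$, and
\item[(ii)] for every $A$ such that \UP{} does not derive $\bot$ from
$\phi\land\psi\land A$, \EC{} does not derive $\bot$ from $\phi\land A$, and
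every literal that it derives is \UP{}-derivable from $\phi\land\psi\land A$.
\end{enumerate}
\Subst{}-simulation formulas are defined in the same way.
\end{definition}

As in a solver, propagation is thus finished once it finds a conflict.
Appendix~\ref{app:conv} treats derivations that continue past a conflict.

\subsection{Translations with extra variables}

Both translations are from~\cite{LJN12}. The basic one, $\Eq(\phi)$, has a new
variable $e_{uv}=e_{vu}$ for each pair of variables of $\phi$, meant to be
true when $u$ and $v$ are equal. Its clauses are
\begin{align*}
 e_{uv}\X y&\equiv p\X1
   &&\text{for each clause $u\X v\X y\equiv p$ of $\phi$ and each choice of $y$,}\\
 e_{uv}\X e_{uw}\X e_{vw}&\equiv1
   &&\text{for all distinct $u,v,w\in\vars(\phi)$.}
\end{align*}
For $n$ variables, this makes $O(n^3)$ clauses.

The optimized translation $\Eq^\star(\phi)$, shown in Fig.~\ref{fig:opt},
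eliminates the variables one by one and introduces new ones only on demand.
The order is arbitrary; \cite{LJN12} uses a minimum degree heuristic. The
clause $C_{vw}$ in line~4 is treated as unique in~\cite{LJN12}. When there are
several candidates we take the oldest, and Appendix~\ref{app:conv} shows that
some such rule is necessary.

\begin{figure}[t]
\begin{tabbing}
99.\ \=mm\=mm\=\kill
$\Eq^\star(\phi)$: initially $\phi'=\phi$ and $V=\vars(\phi)$\\
1.\>\textsf{while} $V\neq\emptyset$, remove a variable $u$ from $V$ and do:\\
2.\>\>\textsf{for} all ternary $C=(u\X v\X y\equiv p)$, $C'=(u\X w\X z\equiv q)$ in $\phi'$\\
  \>\>with distinct $v,w\in V$:\\
3.\>\>\>\textsf{if} no ternary clause of $\phi'$ contains $v$ and $w$, add $v\X w\X e\equiv1$ with $e$ new\\
4.\>\>\>add $C+C'+C_{vw}$, where $C_{vw}$ is the oldest ternary clause containing $v$ and $w$\\
5.\>\textsf{return} the clauses added to $\phi'$
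\end{tabbing}
\caption{The optimized translation. If $C=C'$, nothing new is added.}
\label{fig:opt}
\end{figure}

\begin{theorem}\label{thm:main}
Let $\phi$ be in 3-xor normal form. Then $\Eq(\phi)$, and $\Eq^\star(\phi)$
under any elimination order, are \EC{}- and \Subst{}-simulation formulas
for~$\phi$.
\end{theorem}

The following example shows the substitution on which the proof rests.

\begin{example}
Let $\phi$ consist of $a\X b\X y_1\equiv0$, $b\X c\X y_2\equiv0$,
$c\X d\X y_3\equiv0$, and $d\X a\X y_4\equiv0$. Eliminating the $y_i$ and then
$a,b,c,d$ adds $b\X d\X e\equiv1$, $y_1\X y_4\X e\equiv1$, and
$y_2\X y_3\X e\equiv1$. Under the assumptions $y_1\equiv1$ and $y_4\equiv0$,
the only literal \UP{} adds is $e\equiv0$. We now go through the variables
backwards. We keep $d$ and $c$, replace $b$ by $d\X1$ because of $e$, replace
$a$ by $d$ because of $y_4$, and replace $y_1,y_4$ by their values. The first
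and last clause of $\phi$ become $\top$, and the other two stay ternary. By
(S), equivalence reasoning finds no further literal.
\end{example}

\subsection{The need for extra variables}

Take vertices $x_1,\dots,x_{n+1}$, join each $x_i$ to $x_{i+1}$ by two paths
of length two through new vertices, and add the edge $g=x_1x_{n+1}$. Give each
edge $f=uv$ its own variable $y_f$ and the clause $u\X v\X y_f\equiv1$. The
result is the conjunction $D(n)$ of \cite[Lemma~2]{LJN12}. The same chain of
diamonds appears in~\cite{BV}.

\begin{theorem}\label{thm:lower}
An \EC{}-simulation formula for $D(n)$ without new variables has at least
$2^n$ clauses.
\end{theorem}

\section{Detecting Complete Propagation}

We next turn to the tests of~\cite{LJN12}. A conjunction $\phi$ is
\emph{deducible} in a system if, for every $A$, the system derives $\bot$ from
$\phi\land A$ when this formula is unsatisfiable, and derives all its implied
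literals otherwise. The \emph{constraint graph} joins each clause to its
variables, and $\phi$ is \emph{tree-like} if this graph is a forest.

For ternary clauses, the variables on a cycle of the constraint graph are the
\emph{inner} variables of the cycle, and the third variables of its clauses
are its \emph{outer} variables. The conjunction is \emph{cycle-partitionable}
if no inner variable of a cycle is an outer variable of any cycle. In that
case every clause is incident with a \emph{bridge}, that is, an edge on no
cycle. Indeed, if a clause lies on a cycle, then its outer variable lies on
none. This weaker property is all that is needed.

\begin{theorem}\label{thm:tests}
(a) Tree-like conjunctions are \UP{}-deducible.
(b) A conjunction of ternary clauses, each incident with a bridge, is
\Subst{}-deducible.
\end{theorem}

Part (a) is \cite[Theorem~1]{LJN12}; Gwynne and Kullmann~\cite{GK14} prove a
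version for general acyclic families of clause sets. Part (b) contains
\cite[Theorem~2]{LJN12}. It also covers, for instance, two cycles whose only
common variable is inner in one and outer in the other.

\section{Conclusions}

We have proved the simulation theorem by turning the fixpoint of unit
propagation into a substitution that every inference respects. The argument
applies to any deduction system with property (S), so it does not rely on the
equivalence of \EC{} and \Subst{}. It uses only one added clause of
$\Eq^\star(\phi)$ for each triple of variables, and any others may be
discarded. We have also shortened the proof of the lower bound and replaced
cycle-partitionability by a weaker condition on bridges.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The symbol $*$ stands for ``unknown'', and any sum involving $*$ equals $*$.
For a sum $f$ of variables and constants, let $[f]$ be its value if all
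variables cancel, and $*$ otherwise.

\begin{lemma}\label{lem:inv}
Let $\sigma$ replace each variable by a term or a constant. If $\sigma$ turns
every clause of $\chi$ into $\top$ or a ternary clause, then it turns every
short clause derivable from $\chi$ in \EC{} or \Subst{} into $\top$.
\end{lemma}
\begin{proof}
The image of a short clause is short, so it suffices to show that every
derived clause has image $\top$ or a ternary image. If this holds for the
premises of a step, then by (S) all of them except at most one have image
$\top$. The conclusion is their sum, so it has the same image as the remaining
premise.\qed
\end{proof}

\begin{lemma}\label{lem:back}
Let $H$ be a graph on a linearly ordered set of variables, with a value
$t(uv)\in\{0,1,*\}$ on each edge. Suppose that for any distinct later
neighbors $v,w$ of a vertex $u$, the pair $vw$ is an edge and
\[
 t(uv)=t(uw)\X t(vw)\qquad\text{whenever } t(uw)\neq*.
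\]
Then there is a map $\sigma$ from the vertices to terms over the vertices such
that $[\sigma(u)\X\sigma(v)]=t(uv)$ for every edge $uv$.
\end{lemma}
\begin{proof}
Let $u$ be the first vertex, and obtain $\sigma$ on $H-u$ by induction. If all
edges at $u$ have value $*$, put $\sigma(u)=u$; this variable occurs in no
other $\sigma(v)$. Otherwise choose $w$ with $t(uw)\neq*$ and put
$\sigma(u)=\sigma(w)\X t(uw)$. This settles the edge $uw$, and for every other
edge $uv$,
\[
 [\sigma(u)\X\sigma(v)]=t(uw)\X[\sigma(w)\X\sigma(v)]=t(uw)\X t(vw)=t(uv).
 \tag*{$\square$}
\]
\end{proof}

\begin{restated}{thm:main}
Let $\phi$ be in 3-xor normal form. Then $\Eq(\phi)$, and $\Eq^\star(\phi)$
under any elimination order, are \EC{}- and \Subst{}-simulation formulas
for~$\phi$.
\end{restated}
\begin{proof}
Let $\psi$ be either translation. Every model of $\phi$ extends to $\psi$. For
$\Eq$, set $e_{uv}=u\X v\X1$. In $\Eq^\star$, each added clause defines a new
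variable or is a sum of earlier clauses. This proves (i).

\smallskip\noindent\emph{What the translations provide.}
There are an order on $\vars(\phi)$, a graph $G$ on $\vars(\phi)$, and a term
$d_{uv}$ labeling each edge, with the following properties.
\begin{enumerate}
\item[(T1)] If $u\X v\X y\equiv p$ is in $\phi$, then $uv$ is an edge, and
either $d_{uv}=y\X p$ or $\psi$ contains $d_{uv}\X y\equiv p$.
\item[(T2)] If $v,w$ are distinct later neighbors of $u$, then $vw$ is an
edge, and $\phi\land\psi$ contains $d_{uv}\X d_{uw}\X d_{vw}\equiv0$.
\end{enumerate}
For $\Eq$, take any order, the complete graph, and $d_{uv}=e_{uv}\X1$.

For $\Eq^\star$, take the elimination order. Make $uv$ an edge if $C_{uv}$
exists when the earlier of $u,v$ is removed from $V$, and define $d_{uv}$ by
writing $C_{uv}$ as $u\X v\X d_{uv}\equiv0$. By the normal form, a clause of
$\phi$ containing $u$ and $v$ is $C_{uv}$, which gives (T1). When $u$ is
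removed, lines 3--4 are run for $C=C_{uv}$ and $C'=C_{uw}$, which gives (T2).

\smallskip\noindent\emph{The substitution.}
Suppose that \UP{} does not derive $\bot$ from $\phi\land\psi\land A$. For a
term $a$, let $\tau(a)=c$ if it derives $a\equiv c$, and let $\tau(a)=*$ if it
derives neither value. If a clause of $\phi\land\psi$ says that some terms sum
to zero, and all but one of them are known, then the last is known too and
equals the sum of the others. Hence in (T1) and (T2), respectively,
\[
 \tau(d_{uv})=\tau(y)\X p,\qquad\qquad
 \tau(d_{uv})=\tau(d_{uw})\X\tau(d_{vw})\ \text{ if }\tau(d_{uw})\neq*.
\]
So Lemma~\ref{lem:back} applies, with $t(uv)=\tau(d_{uv})$, to the subgraph of
$G$ induced by the unknown variables. Extend the resulting $\sigma$ to the
known variables by $\sigma(x)=\tau(x)$.

\smallskip\noindent\emph{The images of the clauses.}
Each assumption has image $\top$. Consider a clause $C$ of $\phi$. If two of
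its variables are known, then all three are, and $\sigma(C)=\top$. Otherwise
$C=(u\X v\X y\equiv p)$ with $u$ and $v$ unknown, and
\[
 [\sigma(u)\X\sigma(v)]=\tau(d_{uv})=\tau(y)\X p.
\]
If $y$ is known, this says that $\sigma(C)=\top$. If $y$ is unknown, it says
that $\sigma(u)$ and $\sigma(v)$ have different variables. The same then holds
for the other two pairs in $C$, so $\sigma(C)$ is ternary.

By Lemma~\ref{lem:inv}, neither \EC{} nor \Subst{} derives $\bot$ from
$\phi\land A$, and each literal $x\equiv c$ they derive has $\sigma(x)=c$.
Only known variables are mapped to constants, so $\tau(x)=c$. This proves
(ii).\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Here and in the next proof we use elementary linear algebra. A conjunction of
clauses is unsatisfiable exactly when some of its clauses sum to $\bot$. If it
is satisfiable, the clauses it implies are exactly the sums of its clauses.

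\begin{restated}{thm:lower}
An \EC{}-simulation formula for $D(n)$ without new variables has at least
$2^n$ clauses.
\end{restated}
\begin{proof}
Let $\psi$ be such a formula. Every clause of $D(n)\land\psi$ is implied by
the satisfiable formula $D(n)$, so it is the sum of the clauses of some edge
set $S$. Its variables are the $y_f$ with $f\in S$ and the vertices of odd
degree in $S$.

Let $P$ be one of the $2^n$ paths from $x_1$ to $x_{n+1}$ that avoid $g$, and
assume values for the $y_f$ with $f\in P$. These are consistent with $D(n)$,
and \EC{} derives a value for $y_g$. Hence \UP{} does too, so some clause of
$D(n)\land\psi$ has exactly one variable that is not assumed. Its set $S$ has
an even number of odd vertices, hence none, and so it has exactly one edge
outside $P$. An edge in an unused half of a diamond would leave a vertex of
degree one. So that edge is $g$, and even degrees force $S=P\cup\{g\}$. These
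$2^n$ clauses are distinct, and none is in $D(n)$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tests}}

\begin{lemma}\label{lem:leaves}
Suppose that every clause in a nonempty list has at least two variables and is
incident with a bridge of the list's constraint graph. Then the sum of the
list has at least two variables.
\end{lemma}
\begin{proof}
The bridges cut a component of the graph into pieces that form a tree with at
least two leaves. A leaf piece meets only one bridge, so it contains at most
one clause and therefore no cycle. It is thus a single vertex of degree one,
which must be a variable. Such a variable survives in the sum.\qed
\end{proof}

\begin{restated}{thm:tests}
(a) Tree-like conjunctions are \UP{}-deducible.
(b) A conjunction of ternary clauses, each incident with a bridge, is
\Subst{}-deducible.
\end{restated}
\begin{proof}
Call a clause \emph{small} if it has at most one variable in case (a), or at
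most two in case (b), and \emph{large} otherwise. Let $E=\bot$ if
$\phi\land A$ is unsatisfiable, and let $E$ be an implied literal otherwise.
Take a list of clauses of $\phi\land A$ with sum $E$. As long as a small clause
$D$ in the list shares a variable $x$ with another entry $C$, replace both by
$C+D$. This is an inference step that shortens the list and preserves its sum.

Every large clause is incident with a bridge throughout. This holds at the
start, as the assumptions are only pendant vertices. In case (a) the graph
stays a forest. In case (b), a step can do two things. It may shorten $C$, in
which case $C+D$ is small and the graph only loses edges. Or it may replace a
path $C,x,D,x'$ by an edge $Cx'$. Each cycle of the new graph then expands to
a closed walk of the old one, and a closed walk never uses a bridge exactly
once. So the surviving bridges remain bridges, and $Cx'$ is a bridge if $Cx$
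was one.

At the end, no small clause shares a variable with another entry. Since $E$
has at most one variable, Lemma~\ref{lem:leaves} shows that no large clause is
left. So $E$ is a sum of variable-disjoint derived clauses, and one of them is
$E$ or $\bot$. By soundness, $\bot$ occurs only if $E=\bot$.\qed
\end{proof}

\subsection{The two conventions}\label{app:conv}

We made explicit two points that~\cite{LJN12} leaves open, and we show here
that they are needed. In the examples, $uvy$ abbreviates
$u\X v\X y\equiv0$.

\subsubsection{The choice in line 4.}
Take the clauses $abv$, $bcw$, $acs$, $vwy$, $uvr$, $uwt$ and the order
$y,s,r,t,b,a,c,u,v,w$. Eliminating $b$ adds $vws$. If this clause is preferred
to $vwy$ from then on, $y$ never enters another clause. Given values for $r$
and $t$, \EC{} derives a value for $y$. But \UP{} does not, since $v$ is not
determined. So the choice cannot be arbitrary.

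\subsubsection{Derivations past a conflict.}
Take the clauses $vay_1$, $aby_2$, $bvy_3$, $vcz_1$, $cdz_2$, $dvz_3$, and
eliminate the $y_i$ and $z_i$ first and $v$ last. Then $\Eq^\star$ consists of
$y_1y_2y_3$ and $z_1z_2z_3$. Assume that $y_1$ is $1$ and that
$y_2,y_3,z_1,z_2$ are $0$. Now \UP{} derives $\bot$ but not $z_3\equiv1$.
Yet \Subst{} derives this literal, and so does \EC{} by the chain
$d,c,v,a,b,v$. The proviso in (ii) is therefore needed in general.

It can be dropped for \EC{} if chains may not repeat variables and the three
labels of each triangle of $G$ have distinct variables. The condition on
labels holds for $\Eq$. It also holds for $\Eq^\star$ when the output of
line~4 is not itself searched in lines 2--4. This is the version that is part
of $\Eq$ up to renaming, as assumed in the proof in~\cite{LJN12}, and our
verification of (T1) and (T2) applies to it unchanged.

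Under these conditions, every clause of an \EC{}-derivation is \UP{}-derivable,
by induction. Unit steps are immediate, and $\bot$ is covered by
Theorem~\ref{thm:main}. Consider a step that derives $y\equiv p\X c$ from a
chain. No rule concludes a ternary clause, so the ternary premise is in
$\phi$, and each link of the chain came from a clause of $\phi$ and an earlier
literal. By (T1), \UP{} derives $d_{x_ix_{i+1}}\equiv c_i$. Let $s$ be a
solution of the chain. On the subgraph of $G$ induced by the $x_i$, put
$t(uv)=s(u)\X s(v)$ if \UP{} derives this value for $d_{uv}$, and $t(uv)=*$
otherwise. By (T2), Lemma~\ref{lem:back} applies. Summing along the chain gives
$t(x_1x_n)=[\sigma(x_1)\X\sigma(x_n)]=c$, so by (T1) \UP{} derives
$y\equiv p\X c$.

\end{document}
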